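\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\bar\nabla}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\begin{document}
\title[The asymptotic Plateau problem in Hadamard manifolds]{The asymptotic Plateau problem for the $F$-curvature in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
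We look for complete, strictly convex hypersurfaces with $F=\sigma\in(0,1)$ and prescribed boundary at infinity in a Hadamard manifold $N^{n+1}$ of sectional curvature $-b^2\le K_N\le -1$. The curvature function $F$ is concave and vanishes on the boundary of the positive cone; the Gaussian curvature is included. If the convex hull of the data has interior points, we construct a generalized solution which is smooth outside a closed null set. It is smooth everywhere if $N$ is conformally compact and the data form a $C^1$-domain. For the quotients $H_n/H_{n-1}$ and $H_n/H_{n-2}$ we prove that, in every such $N$, every proper closed set at infinity with at least three points determines a unique smooth solution, and that these solutions form a foliation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Let $(N^{n+1},\bg)$, $n\ge2$, be a Hadamard manifold whose sectional curvature satisfies
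\begin{equation}\label{pinch}
-b^2\le K_N\le-1.
\end{equation}
No bounds on the derivatives of the curvature are required. Let $\Lambda\subsetneq\pinf N$ be a closed subset of the ideal boundary with at least three points. Its convex hull $C=C(\Lambda)$ is the smallest closed convex subset of $N$ containing all geodesics with both ends in $\Lambda$.

Throughout, $F\in C^\infty(\Gamma_+)\cap C^0(\bar\Gamma_+)$ is a symmetric, concave function on the positive cone $\Gamma_+\subset\mathbb R^n$, homogeneous of degree one, with
\begin{equation}\label{Fass}
F_i=\frac{\partial F}{\partial\ka_i}>0,\qquad F|_{\partial\Gamma_+}=0,\qquad F(1,\dots,1)=1.
\end{equation}
The main examples are
\[
Q_k=(H_n/H_{n-k})^{1/k},\qquad 1\le k\le n,
\]
where $H_l$ is the normalized $l$-th elementary symmetric polynomial. Thus $Q_n^n$ is the Gaussian curvature.

\begin{defi}
Let $0<\sigma<1$ and let $K\subset N$ be a closed convex set with interior points and $\pinf K=\Lambda$.

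(i) $K$ is a \emph{solution} if $\partial K$ is smooth and strictly convex, i.e. its principal curvatures $\ka_i$ are positive, and $F(\ka_i)=\sigma$.

(ii) $K$ is a \emph{generalized solution} if it is the limit of convex bodies $K_j$ with smooth, strictly convex boundaries such that, in any given compact set, $\partial K_j$ satisfies $F=\sigma$ for large $j$. Convergence of closed sets means locally uniform convergence of their distance functions.
\end{defi}

\begin{rem}
By Lemma \ref{hull} (ii) below, the boundary at infinity of the complete hypersurface $\partial K$ is the frontier $\partial\Lambda$ of $\Lambda$ in $\pinf N$. If $\Lambda$ is the closure of a domain, this is the usual asymptotic Plateau problem.
\end{rem}

We call $N$ \emph{conformally compact} if $N\cup\pinf N$ has the structure of a smooth manifold with boundary, extending that of $N$, such that $z^2\bg$ extends to a smooth metric for a boundary defining function $z$.

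\begin{theorem}\label{main}
Let $N$, $\Lambda$, $C$ and $F$ be as above and $0<\sigma<1$.

(i) If $C$ has interior points, there is a generalized solution $K$ with
\begin{equation}\label{sandwich}
C\subset K\subset\{\dist(\cdot,C)\le\artanh\sigma\}
\end{equation}
such that $\partial K\setminus C$ is smooth, strictly convex and satisfies $F=\sigma$. The closed set $\partial K\cap C$ has $n$-dimensional measure zero, and it is either empty or unbounded.

(ii) If $N$ is conformally compact and $\Lambda$ is the closure of a domain of class $C^1$, then $\partial K\cap C=\emptyset$, so that $K$ is a solution.

(iii) Let $F=Q_1$ or $F=Q_2$. Then for every $N$ and every $\Lambda$ there is exactly one solution $K_\sigma$. It satisfies \eqref{sandwich}, and for $\sigma'<\sigma$
\[
C\subset\Int K_{\sigma'},\quad K_{\sigma'}\subset\Int K_\sigma,\quad
\sup_{K_\sigma}\dist(\cdot,K_{\sigma'})\le\artanh\sigma-\artanh\sigma'.
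\]
The hypersurfaces $\partial K_\sigma$ foliate $\bigcup_\sigma K_\sigma\setminus C$: each point of this set lies on exactly one of them, and they depend continuously on $\sigma$ in $C^\infty_{\mathrm{loc}}$.

(iv) For $F=Q_n$ the existence statement of (iii) is false if $n\ge4$, and the uniqueness statement is false if $n\ge3$.
\end{theorem}

By uniqueness the foliation in (iii) descends to every quotient manifold of $N$ whose deck group preserves $\Lambda$. We do not decide whether $\partial K\cap C$ is empty in the generality of (i).

In hyperbolic space the problem was solved for the Gaussian curvature in \cite{La1,RS} and, over sufficiently smooth domains, for general $F$ in \cite{GSS,GS,GSX}. Guan and Spruck \cite[Section 1]{GS} also obtain foliations for $Q_1$ and $Q_2$. For non-smooth boundaries they treat $Q_1$ and leave $Q_2$ open for lack of interior estimates. In variable curvature Labourie \cite{La2} studied the Gaussian curvature for $n=2$. Smith \cite{Sm2} solved the problem under \eqref{pinch}, even for immersed data, for the special Lagrangian curvature, which agrees with $Q_2$ when $n\le3$. For general $F$ the compact Plateau problem in Hadamard manifolds is treated in \cite{Sm1}. As far as we know, (i) and (ii) are the first solutions of the asymptotic problem in variable curvature for general $F$, or for the Gaussian curvature with $n\ge3$, and (iii) is new for $Q_2$ and $n\ge4$.

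The test function in Section \ref{S4} goes back to \cite{SUW,Ge2}. In Section \ref{S7} we use the radial derivative of Guan and Qiu \cite{GQ} and the doubling strategy of Qiu and Shankar--Yuan, cf. \cite{SY}. Interior estimates for $H_n/H_{n-2}$ have been proved by Lu \cite{Lu} for the Hessian equation and by Liu \cite{Liu} for the curvature equation; we do not rely on them. The comparison with parallel hypersurfaces in Section \ref{S8} follows \cite{GS,Sm2}.

Three lemmas on convex sets close this section, and Section \ref{S2} collects the basic equations. Part (i) of the theorem occupies Sections \ref{S3}--\ref{S5}, part (ii) Section \ref{S6}, and parts (iii) and (iv) Sections \ref{S7} and \ref{S8}.

Two tools of the hyperbolic case are missing here. The estimates of \cite{GS,GSX} rest on identities of the half-space model. Moreover, there are no totally geodesic hypersurfaces with which to cut off caps, and the boundary of a convex hull need not be ruled, cf. \cite{LP}. We approximate by \emph{closed} hypersurfaces which are held out by finitely many distant points, so that no boundary estimates occur, and we use the distance from $C$ both as a convex function and as a cut-off function.

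We write $\bn^2\eta\ge\theta\bg$ at $x$ \emph{in the support sense} if there is a smooth function $\tilde\eta\le\eta$ near $x$ with $\tilde\eta(x)=\eta(x)$ and $\bn^2\tilde\eta(x)\ge\theta\bg$.

\begin{lem}\label{dist}
Let $D\ne\emptyset$ be closed and convex and $d=\dist(\cdot,D)$.

(i) Near every $x\notin D$ there is a smooth function $\phi\le d$ with $\phi(x)=d(x)$, $|\bn\phi|=1$ and
$\bn^2\phi\ge\tanh d\,(\bg-d\phi\otimes d\phi)$ at $x$.

(ii) $\chi_D=\cosh d-1$ satisfies $\bn^2\chi_D\ge\chi_D\,\bg$ on $N$ in the support sense.

(iii) If $x\notin D$, then $\bar B_s(x)$ contains a point with $d\ge s$. Hence, if closed convex sets $K_j$ converge to $K$, every compact subset of $\Int K$ lies in $K_j$ for large $j$.

(iv) If $\rho$ is the distance from a point, then $\psi=\log\cosh\rho$ is smooth and proper, $|\bn\psi|\le1$ and $0\le\bn^2\psi\le b\bg$.
\end{lem}

\begin{proof}
Let $p\in D$ be the foot point of $x$ and $e$ the initial direction of the segment $[p,x]$. Then $D\subset\exp_p\{\langle\cdot,e\rangle\le0\}$. The hypersurface $\exp_p(e^\perp)$ has vanishing second fundamental form at $p$, so it has no focal points on $[p,x]$. Its signed normal coordinate $\phi$ is therefore smooth near this segment, with $|\bn\phi|=1$ and $\phi\le0$ on $D$ near $p$. Since foot points vary continuously, $\phi\le d$ near $x$. The Riccati equation gives the Hessian bound.

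For (ii) use $\cosh\phi-1$ and $\sinh d\tanh d\ge\cosh d-1$ outside $D$, and the function $0$ on $D$. For (iii) prolong $[p,x]$ beyond $x$. Part (iv) is the Hessian comparison theorem.
\end{proof}

\begin{lem}\label{hull}
(i) Every point of $C$ lies within a distance $c(b)$ of a geodesic with both ends in $\Lambda$. In particular $\pinf C=\Lambda$.

(ii) Every interior point $\xi$ of $\Lambda$ has a neighbourhood $V$ in $N\cup\pinf N$ with $V\cap N\subset C$.
\end{lem}

Part (i) is due to Anderson \cite{An} and Bowditch \cite[Section 2.5]{Bo}. Part (ii) holds because the angle subtended by $\pinf N\setminus\Lambda$ at $x$ tends to zero as $x\to\xi$, so that some geodesic through $x$ has both ends in $\Lambda$.

\begin{lem}\label{nocap}
If $\phi$ is smooth near $x\in C$ and $\bn^2\phi(x)>0$, then $\phi|_C$ has no local maximum at $x$. In particular, $C$ cannot lie locally on the convex side of a smooth, strictly convex hypersurface through $x$.
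\end{lem}

\begin{proof}
Assume the contrary. After subtracting a small multiple of $\dist(x,\cdot)^2$ we find a ball $B$ around $x$ such that $\phi$ is convex on $\bar B$, and a number $t<\phi(x)$ with $\phi<t$ on $C\cap\partial B$. The set $C'=C\setminus(B\cap\{\phi>t\})$ is closed. Let $\gamma\subset C$ be a complete geodesic or a segment with endpoints in $C'$. If $\gamma$ meets $\bar B$, it does so in a segment at whose ends $\phi\le t$. Hence $\gamma\subset C'$. Thus $C'$ is convex and contains all geodesics with ends in $\Lambda$, although $x\notin C'$, a contradiction.

For the last claim take $\phi=s+s^2$, where $s$ is the signed distance from the hypersurface.
\end{proof}

\section{Notations and definitions}\label{S2}

Let $M=\partial K$ be smooth and strictly convex, with outer normal $\nu$, metric $g_{ij}$, second fundamental form $h_{ij}$ and principal curvatures $0<\ka_1\le\dots\le\ka_n$. Covariant derivatives on $M$ are written as indices, after a semicolon in the case of tensors. Pointwise computations are made in an orthonormal frame in which $(h_{ij})$ is diagonal. The constant $c$ and the symbol $O(\cdot)$ may depend on $\bg$ in a compact set and on the data of the statement at hand, but never on $M$.

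We set
\[
L\varphi=F^{ij}\varphi_{ij},\qquad\T=\sum_iF_i,\qquad\A=\sum_iF_i\ka_i^2.
\]
Homogeneity and concavity give $\sum_iF_i\ka_i=F$, $F_1\ge\dots\ge F_n$, $1\le\T\le F/\ka_1$ and, for symmetric $(\xi_{ij})$,
\begin{equation}\label{concave}
-F^{ij,kl}\xi_{ij}\xi_{kl}\ge2\sum_{\ka_i<\ka_j}\frac{F_i-F_j}{\ka_j-\ka_i}\,\xi_{ij}^2,
\end{equation}
cf. \cite[Section 2.1]{Ge1}. The Codazzi equation implies
\begin{equation}\label{codazzi}
h_{ij;k}=h_{ik;j}+O(1).
\end{equation}
Its derivative, the Ricci identity and the Gau\ss\ equation yield
\begin{equation}\label{simons}
h_{kk;ii}=h_{ii;kk}+\ka_i\ka_k^2-\ka_i^2\ka_k+E_{ik},\qquad E_{kk}=0,\quad|E_{ik}|\le c(1+\ka_i+\ka_k).
\end{equation}

For a smooth function $\eta$ on $N$ we have
\begin{equation}\label{Lambient}
L\eta=F^{ij}\bn^2\eta(e_i,e_j)-F\langle\bn\eta,\nu\rangle.
\end{equation}
Suppose that $F=f(x)$ on $M$, and let $Z$ be a smooth vector field in $N$. The Weingarten equation, \eqref{codazzi} and $F^{ij}h_{ij;k}=f_k$ show that
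\begin{equation}\label{Lv}
\langle Z,\nu\rangle_i=O(1+\ka_i),\qquad L\langle Z,\nu\rangle=-\A\langle Z,\nu\rangle+O(\T).
\end{equation}

If a smooth function $\varphi\ge\ka_n$ agrees with $\ka_n$ at a point, then at this point
\begin{equation}\label{bcd}
\varphi_i=h_{nn;i},\qquad\varphi_{ii}\ge h_{nn;ii}+2\sum_{\ka_l<\ka_n}\frac{h_{nl;i}^2}{\ka_n-\ka_l}.
\end{equation}
This is \cite[Lemma 5]{BCD}, whose proof applies to any symmetric tensor field.

\section{$C^0$- and $C^1$-estimates---Existence of generalized solutions}\label{S3}

\begin{lem}\label{C0}
Let $K$ and $D$ be closed and convex, with $\partial K$ smooth. If $\dist(\cdot,D)|_K$ attains a positive maximum $d$ at $x$, then $x\in\partial K$ and $F(x)\ge\tanh d$.
\end{lem}

\begin{proof}
The function $\phi$ of Lemma \ref{dist} (i) has a local maximum on $K$ at $x$. Hence $x\in\partial K$, $\bn\phi=\nu$ and $h_{ij}\ge\bn^2\phi(e_i,e_j)\ge\tanh d\;g_{ij}$.
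\end{proof}

\begin{lem}\label{bounded}
Every solution $K$ contains $C$, and $\dist(\cdot,C)$ is bounded on $K$.
\end{lem}

\begin{proof}
A geodesic with ends in $\pinf K$ is a limit of segments in $K$, so $C\subset K$. Let $\Lambda'$ be a closed neighbourhood of $\Lambda$. By Lemma \ref{hull} (ii) the set $K\setminus C(\Lambda')$ is bounded, so Lemma \ref{C0} gives $\dist(\cdot,C(\Lambda'))\le\artanh\sigma$ on $K$. Thus each $x\in K$ is within $c(b)+\artanh\sigma$ of a geodesic with ends in $\Lambda'$. As $\Lambda'$ decreases to $\Lambda$, these geodesics subconverge to one with ends in $\Lambda$.
\end{proof}

\begin{lem}\label{C1}
Let $K\supset B_\ep(o)$ be convex with smooth boundary and $\rho=\dist(o,\cdot)$. Then
\[
v:=\langle\bn\rho,\nu\rangle\ge2a>0\qquad\text{on }\partial K\cap\bar B_R(o),
\]
where $a=a(\ep,R,b)$.
\end{lem}

\begin{proof}
For such a point $x$ the set $\exp_x^{-1}B_\ep(o)$ contains a ball of radius $\ep'(\ep,R,b)>0$ around $-\rho\bn\rho$, by \eqref{pinch}. By convexity it lies in $\{\langle\cdot,\nu\rangle\le0\}$. Hence $\rho v\ge\ep'$.
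\end{proof}

Put $x^0=-\rho$ and let $x=(x^1,\dots,x^n)$ be local coordinates on the unit sphere of $T_oN$. In these \emph{graph coordinates} $K$ is locally the set $\{x^0\ge u(x)\}$. In $\bar B_R(o)$ the partial derivatives of $u$ satisfy
\begin{equation}\label{graph}
D_iu=v^{-1}\langle\partial_i,\nu\rangle=O(1),\qquad D_iD_ju=v^{-1}h_{ij}+O(1),
\end{equation}
where the last term is a smooth function of $(x,u,Du)$.

\begin{rem}\label{EK}
Let $F=f$ with $f$ smooth and positive. An upper bound for $\ka_n$ confines the principal curvatures to a compact subset of $\Gamma_+$, because $F|_{\partial\Gamma_+}=0$. The equation for $u$ is then concave and uniformly elliptic. The Evans--Krylov theorem and the Schauder estimates give interior bounds for all derivatives.
\end{rem}

\section{$C^2$-estimates---Existence of generalized solutions}\label{S4}

\begin{lem}\label{C2}
Let $K\supset B_\ep(o)$ be closed and convex with smooth, strictly convex boundary $M$, and let $\eta$ be locally Lipschitz on $N$. Suppose that $U=M\cap\{\eta>0\}$ lies in $\bar B_R(o)$ and that $F=f$ on $U$, where $f$ is smooth and positive on $\{\ep\le\rho\le R\}$. Assume that, for some $\theta>0$, either

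(a) $\bn^2\eta\ge\theta\bg$ in the support sense at all points of $U$, or

(b) $\eta$ is smooth and $\ka_1\ge\theta$ on $U$.

\noindent Then $\eta^\beta\ka_n\le c$ on $U$. The constants $\beta$ and $c$ are independent of $K$, and depend on $f$ only through $\inf f$ and $\|f\|_{C^2}$.
\end{lem}

\begin{proof}
With $v$ and $a$ from Lemma \ref{C1} and $\beta\ge4$ to be chosen, the function
\[
w=\log\ka_n-\log(v-a)+\beta\log\eta
\]
attains its maximum over $U$ at a point $x_0$. It suffices to bound $\eta\ka_n$ at $x_0$, and we may assume $\ka_n\ge1$ there. In case (a) we replace $\eta$ by its support function at $x_0$. Then $x_0$ is still a local maximum, and $|\bn\eta(x_0)|\le c$.

The smooth function $\varphi=e^{w(x_0)}(v-a)\eta^{-\beta}$ touches $\ka_n$ from above at $x_0$. There we put
\[
X_i=\frac{h_{nn;i}}{\ka_n},\qquad Y_i=\frac{v_i}{v-a},\qquad\text{so that}\qquad X_i=Y_i-\beta\frac{\eta_i}{\eta},
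\]
and $J=\{i:\ka_i<\ka_n\}$. We differentiate $F=f$ twice in the direction $e_n$, note that $f_{nn}\ge-c\ka_n$, and use \eqref{concave}, \eqref{simons} and \eqref{bcd}, keeping the last sum in \eqref{bcd} only for $i=n$. This gives
\[
L\varphi\ge F\ka_n^2-\A\ka_n-c\T\ka_n+2\sum_{l\in J}\frac{(F_l-F_n)+F_n}{\ka_n-\ka_l}\,h_{nl;n}^2.
\]
By \eqref{codazzi} we have $2\ka_n^{-2}h_{nl;n}^2\ge\frac32X_l^2-c$, and therefore
\[
L\log\varphi\ge F\ka_n-\A-c\T+\frac12\sum_{i\in J}F_iX_i^2-\sum_{i\notin J}F_iX_i^2.
\]
From \eqref{Lv} and $2a\le v\le1$ we get
\[
-L\log(v-a)\ge(1+a)\A-c\T+\sum_iF_iY_i^2.
\]
Since $\log\varphi-\log(v-a)+\beta\log\eta$ is constant, it follows that
\begin{equation}\label{maxineq}
\begin{aligned}
0\ge{}&F\ka_n-c\T+\frac\beta\eta L\eta+\sum_{i\in J}F_i\Big(\frac12X_i^2+Y_i^2-\beta\frac{\eta_i^2}{\eta^2}\Big)\\
&+\sum_{i\notin J}F_i\Big(a\ka_n^2+Y_i^2-X_i^2-\beta\frac{\eta_i^2}{\eta^2}\Big),
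\end{aligned}
\end{equation}
with $c$ independent of $\beta$.

The first sum is nonnegative, since $\beta\eta_i^2/\eta^2=(X_i-Y_i)^2/\beta$ and $\beta\ge4$. Each bracket in the second sum is at least
\[
a\ka_n^2-c\beta\ka_n/\eta-c\beta^2/\eta^2,
\]
which is positive unless $\eta\ka_n\le c\beta$. In case (a), \eqref{Lambient} gives $L\eta\ge\theta\T-c$, and we choose $\beta$ so large that $\beta\theta\T/\eta$ absorbs $c\T$. In case (b) we have $\T\le F/\theta\le c$ and $L\eta\ge-c$, and we take $\beta=4$. In both cases either $\eta\ka_n\le c$, or \eqref{maxineq} reduces to $F\ka_n\le c/\eta$, which gives the same bound.
\end{proof}

\begin{lem}\label{closed}
Let $P\subset N$ be finite and nonempty and $\ep>0$. There is a compact convex body $K\supset P$ with smooth, strictly convex boundary such that $F=\sigma$ on $\partial K\cap\{\dist(\cdot,P)\ge2\ep\}$.
\end{lem}

\begin{proof}
Let $E=\{\dist(\cdot,P)\le\ep\}$ and $m=1+b\coth b\ep$. Fix $o\in P$ and $R$ with $P\subset B_{R-1-2\ep}(o)$. Let $\bar F(x)>1$ denote the $F$-curvature of the geodesic sphere around $o$ through $x$. Choose a smooth function $f_1\ge\sigma$ with $f_1\ge m$ on $E$ and $f_1=\sigma$ where $\dist(\cdot,P)\ge2\ep$. On $\{\ep\le\rho\le R+1\}$ put
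\[
f_0=m^{R-\rho}\bar F,\qquad f_t=(1-t)f_0+tf_1,\quad0\le t\le1.
\]
Then $f_t\ge m$ on $E$, and $f_t<\bar F$ on $\{\rho=R+1\}$.

Consider the strictly convex radial graphs of class $C^{4,\alpha}$ over the unit sphere of $T_oN$ which lie in $B_{R+1}(o)$ and have $E$ in their interior. They form an open set, and each of them bounds a convex body. A solution of $F=f_t$ in the closure of this set cannot touch $E$, for at such a point $F\le b\coth b\ep<f_t$. Nor can it touch $\partial B_{R+1}(o)$, where $F\ge\bar F>f_t$. Lemma \ref{C1}, Lemma \ref{C2} (a) with $\eta=\cosh\rho$, and Remark \ref{EK} bound all its derivatives and keep its principal curvatures in a compact subset of $\Gamma_+$, uniformly in $t$. Hence the degree of $F-f_t$ for fully nonlinear elliptic operators \cite{Li} is defined on a bounded open subset containing all these solutions, and it does not depend on $t$.

Let $t=0$. At a maximum of $\rho$ on a solution we have $F\ge\bar F$, so $\rho\le R$, and likewise $\rho\ge R$ at a minimum. Thus the sphere $\{\rho=R\}$ is the only solution. As $F-\bar F$ vanishes on all spheres around $o$, the linearization of $F-f_0$ with respect to the radial function has the form
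\[
\phi\mapsto-a^{ij}\phi_{ij}+b^i\phi_i+\bar F\log m\;\phi,\qquad(a^{ij})>0.
\]
It is invertible, so the degree is $\pm1$, and $F=f_1$ has a solution.
\end{proof}

\section{Convergence of the approximating hypersurfaces}\label{S5}

Let $(\gamma_i)$ be a dense sequence in the set of unit speed geodesics with both ends in $\Lambda$, and let $2\ep<\artanh\sigma$. Choose $t_j\to\infty$ so fast that the sets
\[
P_j=\{\gamma_i(\pm t_j):i\le j\}\subset C
\]
leave every compact set. Let $K_j$ be the body of Lemma \ref{closed} for $P_j$. It contains $\gamma_i([-t_j,t_j])$ for $i\le j$, and Lemma \ref{C0} gives
\begin{equation}\label{Kj}
\dist(\cdot,C)\le\artanh\sigma\qquad\text{on }K_j.
\end{equation}
A subsequence converges to a closed convex set $K$ satisfying \eqref{sandwich}. By Lemma \ref{hull} we have $\pinf K=\Lambda$.

In the rest of this section we assume that $K$ has interior points, as is the case if $C$ has. Then $K$ is a generalized solution. By Lemma \ref{dist} (iii) some fixed ball lies in $K_j$ for all large $j$; we denote its centre by $o$. Near any point of $\partial K$ the hypersurfaces $\partial K_j$ are therefore graphs of functions $u_j$ which satisfy \eqref{graph} uniformly. They converge uniformly to a semiconvex function $u$, whose graph is $\partial K$.

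We call $x\in\partial K$ \emph{regular} if the principal curvatures of $\partial K_j$ are uniformly bounded in a neighbourhood of $x$. Near a regular point the convergence is smooth by Remark \ref{EK}, and $\partial K$ is smooth and strictly convex with $F=\sigma$.

\begin{lem}\label{regular}
A point $x\in\partial K$ is regular if and only if $x\notin C$.
\end{lem}

\begin{proof}
A regular point is not in $C$, by Lemma \ref{nocap}. Conversely, let $4\theta=\chi_C(x)>0$. With $\psi$ from Lemma \ref{dist} (iv), centred at $x$, put
\[
\eta=\chi_C-2\theta-b^{-1}\theta\psi.
\]
Then $\eta(x)>0$, and $\bn^2\eta\ge\theta\bg$ in the support sense where $\eta>0$. By \eqref{Kj} the sets $K_j\cap\{\eta>0\}$ lie in a fixed ball. Hence Lemma \ref{C2} (a) applies for large $j$.
\end{proof}

\begin{lem}\label{null}
The set $\partial K\cap C$ has $n$-dimensional measure zero.
\end{lem}

\begin{proof}
By Alexandrov's theorem $u$ has a second order Taylor polynomial $p$ at almost every point $y$. Let $h$ be the second fundamental form of the graph of $p$ at $y$. For $\delta>0$ the function $p+\delta|x-y|^2-u$ has a strict local minimum at $y$. Hence $p+\delta|x-y|^2-u_j$ has local minima at points $y_j\to y$. By \eqref{graph} the second fundamental form of $\partial K_j$ at $y_j$ is at most $h+c\delta g$ for large $j$. Letting $j\to\infty$ and $\delta\to0$ we obtain $h\ge0$ and $F(h)\ge\sigma$, so that $h>0$.

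For small $\delta$ the graph of $p-\delta|x-y|^2$ is thus strictly convex near $y$, and $K$ lies locally on its convex side. By Lemma \ref{nocap} the point $(u(y),y)$ is not in $C$.
\end{proof}

\begin{lem}\label{removable}
If $\partial K\cap C$ is bounded, it is empty.
\end{lem}

\begin{proof}
Let $\partial K\cap C\subset B_R(o)$. There is $m>0$ such that $\chi_C\ge m$ on $\partial K_j\cap\{R+1\le\rho\le R+2\}$ for large $j$. Choose a smooth function $\zeta$ with $\zeta=\cosh\rho$ for $\rho\le R+1$ and $\zeta=-1$ for $\rho\ge R+2$, and put
\[
\eta=\chi_C+\delta\zeta-\delta^2\psi.
\]
At a point of $\partial K_j$ with $\eta>0$ the Hessian of $\eta$ is bounded below, in the support sense, by
\[
\begin{cases}
(\delta-b\delta^2)\bg,&\rho\le R+1,\\
(m-c\delta-b\delta^2)\bg,&R+1\le\rho\le R+2,\\
(\delta-b\delta^2)\bg,&\rho\ge R+2,
\end{cases}
\]
where in the last case we used $\chi_C>\delta$. For small $\delta$ these bounds are positive and $\eta>0$ on $\bar B_R(o)$. As before, the sets $K_j\cap\{\eta>0\}$ lie in a fixed ball. By Lemma \ref{C2} (a) all points of $\partial K\cap B_R(o)$ are regular, and by Lemma \ref{regular} none of them is in $C$.
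\end{proof}

This proves Theorem \ref{main} (i).

\section{Regularity---Conformally compact manifolds}\label{S6}

Let $N$ and $\Lambda$ be as in Theorem \ref{main} (ii), and write $\hat g=z^2\bg$. By Lemma \ref{hull} (ii), $C$ has interior points. In view of Lemma \ref{removable} it remains to exclude a sequence $p_i\in\partial K\cap C$ converging to some $\xi\in\pinf N$.

Choose coordinates $(y,z)\in\mathbb R^n\times[0,\infty)$ near $\xi$ in which $\hat g(\xi)$ is a multiple of the Euclidean metric, and let $p_i=(y_i,z_i)$. We pull back by the maps $w\mapsto(y_i,0)+z_iw$, so that $p_i$ becomes $e=(0,1)$, and denote the resulting objects by $\bg_i$, $\Lambda_i$ and $C_i$. On compact subsets of the open upper half-space the metrics $\bg_i$ converge smoothly to a multiple $\bg_\infty$ of the hyperbolic metric, which again satisfies \eqref{pinch}.

After passing to a subsequence, $C_i$ converges to a closed set $C_\infty\ni e$. Since $\partial\Lambda$ is of class $C^1$, we may also assume that $\Lambda_i$ converges to a set $\Lambda_\infty$ which is empty, a closed half-space or $\mathbb R^n$, and that compact subsets of $\Int\Lambda_\infty$ lie in $\Lambda_i$ for large $i$. Put $D=\Lambda_\infty\times(0,\infty)$.

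\begin{lem}\label{blowup}
Every compact subset of $\Int D$ lies in $C_i$ for large $i$, and $C_\infty\subset D$.
\end{lem}

\begin{proof}
Near $\pinf N$ we have
\[
\bn^2z^{-1}=z^{-1}\big(|dz|^2_{\hat g}+O(z)\big)\bg.
\]
Hence $z$ decays exponentially along a geodesic ray which starts at a small height $z_0$ with $\dot z\le0$, and the $\hat g$-length of the ray is at most $cz_0$. This statement is invariant under the rescaling. It implies the following: if geodesics $\gamma_i$ of $\bg_i$ converge to a geodesic $\gamma$ of $\bg_\infty$ with $\gamma(\infty)\in\mathbb R^n$, then $\gamma_i(\infty)\to\gamma(\infty)$.

Let $w_i\to w\in\Int D$. As $n\ge2$, some geodesic of $\bg_\infty$ through $w$ has both ends in $\Int\Lambda_\infty$. The geodesics of $\bg_i$ through $w_i$ with the same direction have their ends in $\Lambda_i$ for large $i$. So $w_i\in C_i$, and the first claim follows.

By Lemma \ref{hull} (i) each point of $C_\infty$ is within $c(b)$ of a geodesic of $\bg_\infty$ whose finite ends lie in $\Lambda_\infty$. Such a geodesic is contained in $D$. Hence $D\neq\emptyset$ and $m=\sup_{C_\infty}\chi_D<\infty$, where $\chi_D$ and $\psi$ now refer to $\bg_\infty$.

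Suppose that $m>0$. Then $D$ is a hyperbolic half-space and $\chi_D$ is smooth outside $D$. For small $\delta>0$ the function $\chi_D-\delta\psi$ attains its maximum over $C_\infty$ at a point $w$ with $\chi_D(w)>m/2$, and its Hessian at $w$ is positive. We make the maximum strict by subtracting a small multiple of $\dist(w,\cdot)^2$. The resulting function has local maxima on $C_i$ at points converging to $w$. For large $i$ its $\bg_i$-Hessian is positive there, contrary to Lemma \ref{nocap}.
\end{proof}

Thus $e\in D$. Since $p_i\notin\Int C$, the lemma shows that $e$ lies on the totally geodesic hypersurface $\partial D$. Let $s$ be the signed $\bg_\infty$-distance from $\partial D$, negative in $\Int D$. Let $B\subset\partial D$ be a closed ball around $e$, and let $0\le\zeta\le1$ be smooth and supported in the interior of $B$, with $\zeta(e)=1$. Consider the normal graphs over $B$
\[
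M_\tau=\{s=-\delta+\tau\zeta\},\qquad0\le\tau\le2\delta.
\]
Fix $\delta$ small and then $i$ large. Then all $M_\tau$ have $\bg_i$-principal curvatures of modulus less than $\sigma$, and $M_0\subset\Int C_i$.

We regard the $M_\tau$ as hypersurfaces in $N$. For large $j$ we have $M_0\subset\Int K_j$. If some $M_\tau$ met $\partial K_j$, the first one would touch it from the inside at an interior point. There $\ka_n<\sigma$, which contradicts $F=\sigma$. Hence $\bigcup_\tau M_\tau$ lies in $K_j$ for large $j$, and so in $K$. This union is a neighbourhood of $p_i$, contrary to $p_i\in\partial K$. Theorem \ref{main} (ii) is proved.

\section{$C^2$-estimates---The curvature quotients}\label{S7}

In this section $F=Q_k$ with $k\in\{1,2\}$, the set $\Lambda$ is arbitrary, and $K_j\to K$ are as in Section \ref{S5}. In terms of the radii $r_i=\ka_i^{-1}$ we have $F=H_k(r)^{-1/k}$. Hence $F=\sigma$ implies
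\begin{equation}\label{kappak}
\ka_k\ge\sigma/n.
\end{equation}
We shall also use the inequality
\begin{equation}\label{GScond}
\A\le F^2\T,
\end{equation}
cf. \cite{GS}. For $k=1$ it amounts to $H_1(r)^2\le\frac1n\sum r_i^2$. For $k=2$ it is an equality if $n=2$, and amounts to $H_3(r)\le H_1(r)H_2(r)$ if $n\ge3$.

\begin{lem}\label{interior}
$K$ has interior points.
\end{lem}

\begin{proof}
Otherwise the relative interior $\Sigma$ of $K$ is a totally geodesic submanifold of dimension at most $n$, by \cite[Theorem 1.6]{CG}. Its dimension is at least two, because $K$ contains two different complete geodesics.

Let $[p,q]_t=\exp_p(t\exp_p^{-1}q)$. Fix $x\in\Sigma$ and affinely independent vectors $y_0,y_1,y_2\in T_x\Sigma$. Put $p_l=\exp_x(\lambda y_l)$ and
\[
T(s,t)=[p_0,[p_1,p_2]_s]_t,\qquad(s,t)\in I=[0,1]\times[\tfrac12,1].
\]
In normal coordinates at $x$, dilated by $\lambda^{-1}$, the rescaled metric is Euclidean up to $O(\lambda^2)$ in every $C^m$-norm. Hence $T$ differs from a planar immersion by $O(\lambda^2)$ in these coordinates, and its second fundamental form in $N$ is $O(\lambda)$. We fix $\lambda$ so small that $T(I)\subset\Sigma$ and that this form has norm less than $\sigma/(2n)$.

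Replacing $p_l$ by points of $\Int K_j$ converging to $p_l$, we obtain immersions $T_j:I\to\Int K_j$ with $T_j\to T$ in $C^2$. Let $\zeta$ be smooth and supported in $\Int I$ with $\zeta(w)=1$ for some $w$, and let $Z$ be a smooth vector field which is a unit normal of $\Sigma$ at $T(w)$. There is $\tau_0>0$ such that, for $0\le\tau\le\tau_0$ and large $j$, the maps $\exp_{T_j}(\tau\zeta Z)$ are immersions whose second fundamental forms have norm less than $\sigma/n$. At a first point of contact with $\partial K_j$ we would have $h<(\sigma/n)g$ on a two-dimensional subspace, so $\ka_2<\sigma/n$, contrary to \eqref{kappak}.

Thus these immersions stay in $K_j$, and $\exp_{T(w)}(\tau Z)\in K$ for $0\le\tau\le\tau_0$. This is impossible, since $K$ agrees with $\Sigma$ near $T(w)$.
\end{proof}

The results of Section \ref{S5} are therefore available. For $k=2$ we still need a lower bound for $\ka_1$.

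\begin{lem}\label{jacobi}
Let $F=Q_2=\sigma$ on a strictly convex hypersurface in a compact subset of $N$. There is $\theta_0>0$ such that, wherever $\ka_1\le\theta_0$, the eigenvalue $\ka_1$ is simple,
\begin{equation}\label{sizes}
\ka_p,\ F_p\ka_p^2,\ F_1\ge c^{-1}r_1\quad(p>1),\qquad\T+\A\le cr_1,
\end{equation}
and
\begin{equation}\label{jac}
L\sqrt{\ka_1}\le cr_1\sqrt{\ka_1}.
\end{equation}
\end{lem}

\begin{proof}
The equation reads $\sum_{p<q}r_pr_q=S$, where $S=\binom n2\sigma^{-2}$. Put
\[
s=\sum_pr_p,\qquad a_p=(s-r_p)r_p^2,\qquad\tau=\frac{s-r_1}{r_1}.
\]
Then $F_p=\frac\sigma{2S}a_p$ and $a_p\ka_p\le S$. In particular $\tau\le S\ka_1^2$, and $a_1\ka_1\ge S-\frac12(s-r_1)^2\ge S/2$ for small $\ka_1$. For $p>1$ we have $r_1r_p\le S$ and $a_p\ka_p^2\ge r_1$. Together with $\T\le\sigma r_1$ and \eqref{GScond} this proves \eqref{sizes}. For small $\theta_0$ it follows that $\ka_1<1<\ka_2$.

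Let $B$ be the inverse of the Weingarten map and $y_{pq}=r_pr_qh_{pq;1}=-B_{pq;1}$. Differentiating $(\tr B)^2-\tr B^2=2S$ once and twice in the direction $e_1$ gives
\begin{gather}
\sum_p(s-r_p)y_{pp}=0,\label{first}\\
\sum_pa_ph_{pp;11}=2\sum_{p,q}a_pr_qh_{pq;1}^2+(\tr y)^2-|y|^2.\label{second}
\end{gather}
Since $E_{11}=0$ and $a_p\le a_p\ka_p\le S$ for $p>1$, \eqref{simons} yields
\[
\sum_pa_ph_{11;pp}\le\sum_pa_ph_{pp;11}+c.
\]
For the simple eigenvalue $\ka_1$ we have $(\ka_1)_p=h_{11;p}$ and
\[
(\ka_1)_{pp}=h_{11;pp}-2\sum_{q>1}\frac{h_{1q;p}^2}{\ka_q-\ka_1},\qquad\frac1{\ka_q-\ka_1}\ge r_q+\ka_1r_q^2.
\]
Altogether,
\begin{equation}\label{third}
\begin{aligned}
\sum_pa_p(\ka_1)_{pp}\le c&+2\sum_{p,q}a_pr_qh_{pq;1}^2+(\tr y)^2-|y|^2\\
&-2\sum_p\sum_{q>1}a_p(r_q+\ka_1r_q^2)h_{1q;p}^2.
\end{aligned}
\end{equation}

We split the terms on the right into three groups. First, for $q>1$ the total coefficient of $h_{1q;1}^2$ is
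\[
2a_1r_q+2a_qr_1-2r_1^2r_q^2-2a_1(r_q+\ka_1r_q^2)=-2r_1r_q^3<0.
\]

Second, let $|y'|^2=\sum_{p,q>1}y_{pq}^2$. By \eqref{codazzi}, for $p,q>1$,
\[
a_pr_q(h_{pq;1}^2-h_{1q;p}^2)\le ca_pr_q|h_{pq;1}|=ca_p\ka_p|y_{pq}|\le c|y'|.
\]
So the terms with $p,q>1$, apart from those in $(\tr y)^2$, contribute at most $c|y'|-|y'|^2\le c-\frac12|y'|^2$.

Third, with $Y=\sum_{p>1}y_{pp}$ the remaining terms are
\[
2a_1r_1h_{11;1}^2+(\tr y)^2-y_{11}^2=2y_{11}(\tau y_{11}+Y)+Y^2.
\]
As $1\le(s-r_p)/r_1\le1+\tau$ for $p>1$, \eqref{first} implies $|\tau y_{11}+Y|\le n\tau|y'|$. For small $\tau$ the third group is therefore at most $\frac12|y'|^2+c\tau^2y_{11}^2$.

Since $\tau y_{11}^2=a_1r_1h_{11;1}^2$, we conclude from \eqref{third} that
\[
L\ka_1\le c+c\tau F_1\frac{(\ka_1)_1^2}{\ka_1}.
\]
If $\theta_0$ is small, then $c\tau\le\frac12$, and \eqref{jac} follows.
\end{proof}

\begin{lem}\label{doubling}
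Let $F=Q_2=\sigma$ on the strictly convex graph of a function $u$ over $\{|x|\le2\}$. Suppose that the graph lies in a fixed compact part of a graph coordinate system and that \eqref{graph} holds with $v\ge2a$. If $\ka_1\ge\theta>0$ over $\{|x|\le\delta\}$, then $\ka_1\ge\theta'$ over $\{|x|\le\frac12\}$, where $\theta'>0$ depends on $\theta$ and $\delta$ but not on $u$.
\end{lem}

\begin{proof}
On the graph consider
\[
\Psi=1-|x|^2+\ep(x\cdot Du-u),
\]
and let $X$ be the tangent vector field with components $x^i$. By \eqref{graph},
\[
d\Psi=\omega+\ep v^{-1}h(X,\cdot),\qquad\omega=-2x\cdot dx+O(\ep|x|).
\]
We fix $\ep>0$ so small that $\ep|x\cdot Du-u|\le\frac12$ and $\omega(X)\le-|x|^2$. Then $\Psi\ge\frac14$ for $|x|\le\frac12$ and $\Psi<0$ for $|x|=2$.

We claim that, after decreasing $\theta_0$, at all points with $|x|\ge\delta$ and $\ka_1\le\theta_0$
\begin{equation}\label{claim}
|L\Psi|\le cr_1,\qquad\sum_iF_i\Psi_i^2\ge c^{-1}r_1.
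\end{equation}
Indeed, by \eqref{graph}, $\Psi$ is a smooth function of the ambient coordinates, of $v$ and of the $\langle\partial_i,\nu\rangle$. So \eqref{Lambient} and \eqref{Lv} give $|L\Psi|\le c(\T+\A)\le cr_1$.

For the second inequality we use a principal frame, in which
\[
\Psi_i=\omega_i+\ep v^{-1}\ka_iX^i.
\]
Since $\omega(X)\le-\delta^2$ and $\omega$, $X$ are bounded, there is an index $i$ with $|\omega_i|,|X^i|\ge c^{-1}$. If $i=1$, then $|\Psi_1|\ge c^{-1}$, because $\ka_1$ is small. If $i>1$, then $|\Psi_i|\ge c^{-1}\ka_i$, because $\ka_i$ is large by \eqref{sizes}. In either case \eqref{sizes} gives $F_i\Psi_i^2\ge c^{-1}r_1$.

Now let $\eta=e^{\lambda\Psi}-1$. The function $\eta/\sqrt{\ka_1}$ attains a positive maximum at an interior point. Suppose that $|x|\ge\delta$ and $\ka_1\le\theta_0$ there. Then a multiple of $\eta$ touches $\sqrt{\ka_1}$ from below, and \eqref{jac} and \eqref{claim} yield
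\[
e^{\lambda\Psi}(c^{-1}\lambda^2-c\lambda)r_1\le L\eta\le cr_1\eta\le cr_1e^{\lambda\Psi}.
\]
We fix $\lambda$ so large that this is impossible. Then $\ka_1\ge\min(\theta,\theta_0)$ at the maximum. Hence $\eta/\sqrt{\ka_1}\le c$ everywhere, and the lemma follows.
\end{proof}

\begin{theorem}\label{smooth}
$K$ is a solution and $C\subset\Int K$.
\end{theorem}

\begin{proof}
Let $x_0\in\partial K$. We claim that $\ka_1$ has a positive lower bound on $\partial K_j$ near $x_0$, uniformly for large $j$. For $k=1$ this is \eqref{kappak}. For $k=2$ take graph coordinates, scaled so that the $u_j$ are defined on the ball of radius $3$ around the projection of $x_0$. By Lemmas \ref{regular} and \ref{null} there is a regular point whose projection is at distance less than $\frac14$ from the centre. Near this point the convergence is smooth. Taking it as the origin, we obtain the claim from Lemma \ref{doubling}.

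Now Lemma \ref{C2} (b), with $\eta=s^2-\dist(x_0,\cdot)^2$ and $s$ small, shows that $x_0$ is regular. By Lemma \ref{regular}, $x_0\notin C$.
\end{proof}

\section{Uniqueness and foliation}\label{S8}

The first lemma holds for every $F$.

\begin{lem}\label{compare}
Let $K$ be a solution and let $D\supset C$ be closed and convex. Suppose that $d=\dist(\cdot,D)$ is smooth outside $D$ and that its level sets satisfy $F\ge\Phi(d)$ with a continuous function $\Phi$. Then $\delta=\sup_Kd$ is finite, and either $\delta=0$ or $\Phi(\delta)\le\sigma$.
\end{lem}

\begin{proof}
Finiteness follows from Lemma \ref{bounded}. Let $\delta>0$. The function $d-\ep\psi$ attains its maximum over $K$ at a point $x_\ep$, and $d(x_\ep)\to\delta$ as $\ep\to0$. For small $\ep$ its gradient does not vanish there. Hence $x_\ep\in\partial K$ and
\[
\bn d-\ep\bn\psi=\lambda\nu,\qquad|\lambda-1|\le\ep.
\]
Let $A$ be the second fundamental form of the level set of $d$ through $x_\ep$, so that $A\ge\tanh(\delta/2)$. Let $\pi$ be the orthogonal projection onto its tangent space. For $w\in T_{x_\ep}\partial K$ we have $|\pi w|^2\ge(1-\ep^2)|w|^2$, and the second order condition at the maximum gives
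\[
\lambda h(w,w)\ge A(\pi w,\pi w)-\ep b|w|^2\ge(1-c\ep)A(\pi w,\pi w),
\]
where $c=c(b,\delta)$. By the min-max principle each $\ka_i$ is at least $1-c\ep$ times the corresponding eigenvalue of $A$. Thus $\sigma\ge(1-c\ep)\Phi(d(x_\ep))$, and we let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Existence, \eqref{sandwich} and $C\subset\Int K_\sigma$ were shown in Theorem \ref{smooth}. Let $K$ and $K'$ be solutions for arbitrary values $\sigma,\sigma'\in(0,1)$. Along a normal geodesic the Weingarten maps of the outer parallel hypersurfaces of $\partial K'$ satisfy $\dot A\ge I-A^2$. By \eqref{GScond},
\[
\dot F\ge\T-\A\ge(1-F^2)\T,
\]
which is at least $1-F^2$ whenever $F\le1$. Hence $F\ge\tanh(d+\artanh\sigma')$ at distance $d$ from $K'$. Lemma \ref{compare} with $D=K'$ gives
\begin{equation}\label{lip}
\sup_K\dist(\cdot,K')\le\max(0,\artanh\sigma-\artanh\sigma').
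\end{equation}
This proves uniqueness, the distance estimate, and $K_{\sigma'}\subset K_\sigma$ for $\sigma'<\sigma$. At a common boundary point we would have $\sigma'\ge\sigma$, so $K_{\sigma'}\subset\Int K_\sigma$.

Let $x\in\bigcup_\sigma K_\sigma\setminus C$ and $\sigma_0=\inf\{\sigma:x\in K_\sigma\}$. Then $\sigma_0>0$ by \eqref{sandwich}, and $x\in K_{\sigma_0}$ by \eqref{lip}. If $\bar B_s(x)\subset K_{\sigma_0}$ for some $s>0$, Lemma \ref{dist} (iii) would give $\sup_{K_{\sigma_0}}\dist(\cdot,K_\sigma)\ge s$ for all $\sigma<\sigma_0$, contrary to \eqref{lip}. Hence $x\in\partial K_{\sigma_0}$.

Finally, if $\sigma_j\to\sigma$, then $K_{\sigma_j}\to K_\sigma$ by \eqref{lip}. The proof of Lemma \ref{regular} applies to this sequence and shows that the boundaries converge smoothly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Let $n\ge4$, let $N=\mathbb H^{n+1}$ and let $\Lambda$ be a round circle, so that $C$ is a totally geodesic plane. The level sets of $d=\dist(\cdot,C)$ have $H_n=\coth^{n-4}d\ge1$. By Lemma \ref{compare} a solution would coincide with $C$, which has no interior points.

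Now let $n\ge3$. Choose $r_0>0$ so small that $\coth r_0\,\tanh^{n-1}2r_0<\sigma^n$. As in \cite{GT} we equip $\mathbb H^{n-1}\times\mathbb R^2$ with the metric
\[
\cosh^2r\;g_{\mathbb H^{n-1}}+dr^2+w(r)^2d\vartheta^2,\qquad w''=qw,\quad w(0)=0,\quad w'(0)=1,
\]
where $q\ge1$ is smooth and equal to $1$ outside $(r_0/2,r_0)$. The function $\mu=w'/w$ satisfies $\mu\ge\coth r$, with equality for $r\le r_0/2$, and $\mu\le\coth(r-r_0)$ for $r>r_0$. The curvature operator is diagonal in the obvious frame, with entries $-1$, $-q$ and $-\mu\tanh r$. So we obtain a Hadamard manifold satisfying \eqref{pinch} for some $b$.

Let $\Lambda$ be the ideal boundary of the totally geodesic submanifold $\{r=0\}$. The tubes around it are convex and have ideal boundary $\Lambda$. Their boundaries have constant Gaussian curvature
\[
G(r)=\mu(r)\tanh^{n-1}r.
\]
We choose $q$ so large on a subinterval of $(r_0/2,r_0)$ that $G>1$ at some point of $(r_0/2,r_0)$. On the other hand $G(0+)=0$, $G(2r_0)<\sigma^n$ and $G(r)\to1$ as $r\to\infty$. Hence at least three of the tubes are solutions.
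\end{proof}

\end{document}
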